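# Two-Loop Exponent for the Decay of Irreversibility in the φ⁴ Model with Colored Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-conserved φ⁴ model driven by colored noise is known to have the critical exponents of equilibrium model A. We determine how fast equilibrium is recovered. To all orders in ε = 4 − d, the leading irreversible effect of the noise is carried by a single scaling field. Its exponent is new, and a two-loop calculation gives

$$\omega_T=2+\frac{\varepsilon}{3}-\Big(\frac{5}{54}+\frac49\ln\frac43\Big)\varepsilon^2+O(\varepsilon^3).$$

The correlation time and the correlation length of the noise excite this field with opposite signs, so that at weak coupling it vanishes on a curve in the plane of these two parameters.

## I. Introduction

A system driven by external noise need not obey detailed balance, yet near a critical point it often behaves as if it did. The simplest example is

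$$\partial_t\psi=-F'+\xi,\qquad F=\int d^dx\Big[\frac r2\psi^2+\frac12(\nabla\psi)^2+\frac g{4!}\psi^4\Big],\tag{1.1}$$

where $F'=\delta F/\delta\psi$ and ξ is a Gaussian noise with spectrum

$$S(k,\omega)=\frac{2D}{(1+\lambda^2k^2)^2+\omega^2\tau^2}.\tag{1.2}$$

When the correlation time τ and the correlation length λ vanish, this is model A [1].

García-Ojalvo, Sancho and Guo [2] applied the Dynamic Renormalization Group (DRG) at one loop. They found that τ and λ move the critical point without changing the exponents. Maggi et al. [3] reached the same conclusion for conserved dynamics. Both works rest on the rescalings $\lambda\to\lambda e^{-l}$ and $\tau\to\tau e^{-zl}$. The conclusion agrees with the general power-counting argument of Grinstein, Jayaprakash and He [4], and with later studies of the stability of model A [5,6].

These rescalings do not measure the distance from equilibrium. Indeed, for g = 0 the process is reversible for every τ and λ. Irreversibility needs both color and interaction, and it is carried by a composite operator with its own anomalous dimension.

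To our knowledge this dimension has not been computed at any order. Paoluzzi [7] studied the scaling of entropy production under persistent noise. Caballero and Cates [8] computed one-loop dimensions for active models with a $(\nabla\psi)^2$ term. Zdybel [9] computed nonequilibrium correction exponents for conserved dynamics, after factoring out reversible directions as we do below. The leading active terms in Refs. [8,9] break the symmetry ψ → −ψ, so the noise (1.2) cannot generate them.

Here we identify the operator, compute its exponent through order ε², and find its amplitude as a function of τ and λ. The derivation is perturbative, in the usual sense of the ε expansion.

Section II isolates the operator and relates it to an equilibrium average. Section III gives the exponent and Sec. IV the amplitude. Section V compares the results with earlier ones. The two-loop diagrams are evaluated in the Appendix.

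## II. Preliminary analysis

We set D = 1 until Sec. IV. For white noise the response functional [10] is

$$\mathcal S_0=\int dt\,d^dx\,\big[\tilde\psi(\dot\psi+F')-\tilde\psi^2\big].\tag{2.1}$$

In d = 4 the dimensions of $\psi,\nabla,\partial_t,\tilde\psi$ are 1, 1, 2, 3, and a term of dimension 6 is marginal.

The spectrum (1.2) is analytic at the origin. Eliminating short scales therefore adds local terms to (2.1). They are isotropic, even in the fields, and contain $\tilde\psi$ by causality. Those of dimension at most 6 only change the parameters of (2.1). Thus the usual exponents are those of model A to all orders in ε, which is the argument of Ref. [4].

The next terms have dimension 8. Up to total derivatives there are nine:

$$\tilde\psi\,\{\psi^5,\ \nabla^4\psi,\ \psi(\nabla\psi)^2,\ \psi^2\nabla^2\psi\},\qquad \tilde\psi\ddot\psi,\qquad \tilde\psi M\dot\psi,\qquad \tilde\psi M\tilde\psi,$$

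where $M=\psi^2$ or $\nabla^2$. Eight combinations leave the process reversible:

- the three gradient forces $\psi^5$, $\nabla^4\psi$ and $\psi(\nabla\psi)^2+\psi^2\nabla^2\psi$;
- the inertial term $\tilde\psi\ddot\psi$;
- the two changes of friction $\tilde\psi M(\dot\psi-\tilde\psi)$, which respect the Einstein relation;
- the two terms $\tilde\psi M(\dot\psi+F'-2\tilde\psi)$, which come from the substitution $\delta\tilde\psi\propto M\tilde\psi$. They are redundant [11] and change no correlation function of ψ.

Modulo these eight, every term in the list is a multiple of a force $af$ added to Eq. (1.1), with

$$f=\psi^2\nabla^2\psi .\tag{2.2}$$

Renormalization preserves time-reversal symmetry and maps redundant operators to redundant operators. The eight combinations thus span an invariant subspace, and the quotient is one-dimensional. At the fixed point,

$$da/dl=-\omega_T\,a .\tag{2.3}$$

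Let G be a multi-time correlation function of ψ, and let $G^\Theta$ be the same function with all times reversed. Their difference vanishes for every reversible perturbation. If κ is the inverse correlation length, it follows that

$$(G-G^\Theta)/G\simeq a\,\kappa^{\omega_T}\times(\text{scaling function}).\tag{2.4}$$

The first nontrivial case is the four-point function.

To compute $\omega_T$ without diagonalizing a 9 × 9 matrix, we use the curl of f, a natural measure of irreversibility in field theories [12]. Add a source h to Eq. (1.1) with white noise. Write $i=(x_i,t_i)$ and $\bar i=(x_i,-t_i)$. The response of a single history, $c_j(i)=\delta\psi(i)/\delta h(j)$, obeys

$$\dot c=\nabla^2c-(r+g\psi^2/2)\,c\tag{2.5}$$

away from its source. Let $R(i,j)=\langle c_j(i)\rangle$, and let C be the correlation function. The violation of the fluctuation-dissipation theorem is

$$\mathcal V(1,2)=R(1,2)-R(2,1)-\partial_{t_2}C(1,2).$$

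Denote by $\delta_f$ the first-order change caused by f. We claim that, in any static field h(x),

$$\delta_f\mathcal V(\bar1,\bar2)=\Big\langle\int dt\,d^dx\,\big[c_1\,f'c_2-c_2\,f'c_1\big]\Big\rangle_{\rm eq},\tag{2.6}$$

where $f'$ is the linearization of f.

To derive this, include the static field in F. For any functional W of the path, $\delta\langle W\rangle/\delta h(2)=\frac12\langle W(\dot\psi+F')(2)\rangle$. Reversing the equilibrium path gives

$$\frac{\delta\langle W\rangle}{\delta h(2)}=\frac{\delta\langle W^\Theta\rangle}{\delta h(\bar2)}-\langle W^\Theta\dot\psi(\bar2)\rangle .$$

Take $W=\int f\,c_1$. The operator in (2.5) is symmetric, so reversal turns $c_j(i)$ into $c_{\bar i}(\bar j)$. Hence $W^\Theta=\delta_f\psi(\bar1)$.

Now subtract the same equation with 1 and 2 exchanged. On the left the second derivatives of ψ cancel, leaving the average in (2.6). On the right, stationarity combines the two terms containing $\dot\psi$ into $-\partial_{t_{\bar2}}\delta_fC(\bar1,\bar2)$. This proves (2.6).

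We therefore need the operators that are bilinear and antisymmetric in $c_1,c_2$. At the relevant dimension there are three:

$$O_1=\int\psi^2(c_1\dot c_2-\dot c_1c_2),\qquad O_2=\int\psi^2(c_1\nabla^2c_2-c_2\nabla^2c_1),$$

$$O_3=\int(\nabla c_1\!\cdot\!\nabla\dot c_2-\nabla\dot c_1\!\cdot\!\nabla c_2).$$

For the force (2.2), the right side of (2.6) is $\langle O_2\rangle$. Equation (2.5) and integration by parts give

$$O_2\simeq O_1,\qquad O_3\simeq-\tfrac g2\,O_1,\qquad \int(c_1\dot c_2-\dot c_1c_2)\simeq0,\tag{2.7}$$

where ≃ omits contact terms at the sources.

The first six perturbations listed above give $\mathcal V=0$, and the redundant ones give only such contact terms. Consequently a renormalizes in the same way as $O_1$ modulo (2.7).

## III. DRG results

Let 𝒜 be the coefficient of $O_1$ in its own one-particle-irreducible vertex, in terms of bare fields and after using (2.7). At the fixed point $\mathcal A\propto\kappa^\gamma$.

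By (2.6), the relative correction to the response is the ratio of this vertex to the inverse response $\kappa^{2-\eta}$. Besides $\kappa^\gamma$, the vertex contains $\psi^2\sim\kappa^{d-2+\eta}$ and $\partial_t\sim\kappa^z$. Therefore

$$\omega_T=z-\varepsilon+2\eta+\gamma .\tag{3.1}$$

We use dimensional regularization, with r as infrared regulator. Define

$$v=\frac{g\,\Gamma(1+\varepsilon/2)}{(4\pi)^{d/2}\,r^{\varepsilon/2}},\qquad L=\ln\frac43 .$$

The Appendix shows that, up to finite terms of order $v^2$,

$$\mathcal A=1-\frac{4v}{\varepsilon}+\Big(\frac{14}{\varepsilon^2}+\frac\rho\varepsilon\Big)v^2,\qquad \rho=\frac{77}{18}+\frac52L .\tag{3.2}$$

The only other inputs are standard results for the minimally subtracted coupling $\bar g$ [13,14]:

$$v=\bar g+\frac{3\bar g^2}{\varepsilon}+\dots,\qquad \bar g^*=\frac\varepsilon3+\frac{17\varepsilon^2}{81}+\dots,$$

$$\eta=\frac{\bar g^{*2}}6+\dots,\qquad z=2+(6L-1)\eta+\dots$$

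With $\kappa^2=r$, we obtain

$$\gamma=-\varepsilon v\,\partial_v\ln\mathcal A=4v-\Big(\frac{12}\varepsilon+2\rho\Big)v^2=4\bar g-\Big(\frac{77}9+5L\Big)\bar g^2 .\tag{3.3}$$

The pole cancels, as renormalizability requires. Equation (3.1) becomes

$$\omega_T=2-\varepsilon+4\bar g^*-\Big(\frac{151}{18}+4L\Big)\bar g^{*2},$$

and inserting the fixed point gives the main result:

$$\boxed{\ \omega_T=2+\frac\varepsilon3-\Big(\frac5{54}+\frac49\ln\frac43\Big)\varepsilon^2+O(\varepsilon^3)\ }\tag{3.4}$$

In d = 4, Eq. (3.3) gives the decay $\kappa^2|\ln\kappa|^{-4/3}$ for the irreversible vertex.

Section II used only locality and symmetry. The exponent (3.4) therefore applies to any short-ranged, isotropic, Ising-symmetric driving of model A.

## IV. Colored noise in space and time

It remains to show that the noise (1.2) gives $a\neq0$. We restore D and use Fourier modes $\exp(ik\cdot x-i\omega t)$.

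Write the connected four-point function as $-V\prod_iC_0(k_i,\omega_i)$, where $C_0$ is the Gaussian correlator. Put $e=k^2+r$ and $w_i=(e_i+i\omega_i)/S(k_i,\omega_i)$. Through one loop,

$$V=g\sum_iw_i-g^2\sum_{\rm channels}\big[(w_1+w_2)B(Q)+(w_3+w_4)B(-Q)+(w_1+w_2)(w_3+w_4)N(Q)\big].\tag{4.1}$$

Here $Q=(q,\Omega)$ is the sum of the arguments of legs 1 and 2. With $\int_k=\int d^dk/(2\pi)^d$,

$$B=\int_k\int_0^\infty\! dt\,\exp(i\Omega t-et)\,C_0(q-k,t),\qquad N=\int_k\int_0^\infty\! dt\,\cos(\Omega t)\,C_0(k,t)\,C_0(q-k,t).$$

A force $af$ with white noise gives the time-odd vertex $-(ia/D)\sum_i\omega_ik_i^2$. We extract the same structure from (4.1), taking r = 0 and integrating over the eliminated modes.

Expand $B=B_0+i\Omega B_1+\dots$ and $N=N_0+\dots$. Since $\sum_i\omega_i=0$,

$$\sum_{\rm channels}\Omega\,(k_1^2+k_2^2-k_3^2-k_4^2)=2\sum_i\omega_ik_i^2 .$$

This yields

$$a=-g\lambda^2(1-3gB_0)+g^2\Big(B_1-\frac{N_0}{2D}\Big).\tag{4.2}$$

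Define $D_k=D/(1+\lambda^2k^2)^2$, $\tau_k=\tau/(1+\lambda^2k^2)$ and $\zeta=e\tau_k$. The correlator is

$$C_0(k,t)=D_k\,\frac{\exp(-e|t|)-\zeta\exp(-|t|/\tau_k)}{e(1-\zeta^2)},$$

and the time integrals give

$$B_0=\int_k\frac{D_k(1+2\zeta)}{2e^2(1+\zeta)^2},\qquad B_1-\frac{N_0}{2D}=\int_k D_k\,\frac{3\zeta^2+(1-D_k/D)(1+3\zeta+\zeta^2)}{4e^3(1+\zeta)^3}.\tag{4.3}$$

For τ = 0, to first order in λ²,

$$a=-g\lambda^2\Big(1-2gD\int_kk^{-4}\Big).\tag{4.4}$$

The logarithm reproduces the one-loop term of (3.2). This confirms the leading anomalous dimension directly in the colored model, without using (2.6).

For λ = 0,

$$a=\frac34\,g^2D\tau^2\int_k\frac1{k^2(1+\tau k^2)^3}>0 .\tag{4.5}$$

The integrand is positive, so the sign does not depend on the cutoff. There is no term linear in τ, in agreement with the effective equilibrium found at that order for active particles [15].

At tree level τ contributes only the odd vertex $\tau^2\sum_i\omega_i^3$, whose canonical exponent is 4. Equation (4.5) shows that fluctuations generate a slower irreversible correction.

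The amplitudes (4.4) and (4.5) have opposite signs. To leading order in g, the amplitude vanishes on the curve

$$\lambda^2=\frac34\,gD\tau^2\int_k\frac1{k^2(1+\tau k^2)^3}.\tag{4.6}$$

In d = 4 with no cutoff this reads $\lambda^2=3gD\tau/128\pi^2$. Because a changes sign there, higher orders displace the curve but do not remove it. On it, irreversibility starts with operators of dimension 10 and decays with exponent 4 + O(ε).

## V. Comparison with earlier results

The rescalings of Refs. [2,3] suggest decay exponents 2 for λ² and z for τ. The irreversible effects of both parameters instead decay with the common exponent (3.4). It differs from 2 and z already at first order in ε.

In d = 3 the truncated series gives $\omega_T\approx2.11$, and the [1/1] Padé approximant gives 2.20. In d = 2 the corresponding values are 1.8 and 2.3, so the series is only a rough guide there.

The effective temperature of Ref. [3] has a correction of relative order $\lambda^2k^2$. The same correction occurs in the present model at g = 0, where the process is reversible. It belongs to the redundant terms of Sec. II and, for small ε, it masks $\omega_T$ in response measurements. The time asymmetry (2.4) is free of it, and is the natural observable for a numerical test. We have not performed one.

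## Appendix: Calculations at two-loop order

### 1. Rules

The lines are $R=\theta(t)\exp(-et)$ and $C=\exp(-e|t|)/e$. Tadpoles are absorbed in r. The tadpole of $O_1$ itself drops out by (2.7). Each interaction on a c line gives $-g\psi^2/2$.

External legs vary as $\exp(ik\cdot x+st)$, and we call s the rate. The tree vertex of $O_1$ is $s_2-s_1$. On an internal response line, the time derivative gives −e and a δ(t) term. The δ terms are symmetric in $c_1,c_2$ in total and cancel. Thus $s_i$ is replaced by −e when the line $c_i$ is internal.

Each time ordering of the vertices gives one denominator per time interval. It is the sum of the e's of the lines crossing that interval, plus the rates entering earlier.

For the vertex with legs $\psi\psi c_1c_2$, define a projection Π as follows. Keep the terms linear in rates or quadratic in momenta. Symmetrize in the ψ legs and antisymmetrize in the c legs. Set $k_i^2=-s_i$, which implements $O_2\simeq O_1$, and take the coefficient of $s_2-s_1$.

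For the total momentum q and rate entering a vertex, momentum conservation gives:

| Legs | $c_2$ | $c_1$ | $\psi c_2$ | $\psi c_1$ | $\psi$ or $\psi\psi$ |
|---|---|---|---|---|---|
| $\Pi q^2$ | −1/2 | 1/2 | 0 | 0 | 0 |
| Π(rate) | 1/2 | −1/2 | 1/2 | −1/2 | 0 |

We may therefore assign rates s to $c_2$, −s to $c_1$ and 0 to ψ, and apply $\frac12\partial_s$ at s = 0. Diagrams related by $c_1\leftrightarrow c_2$ contribute equally and are combined below.

Write $I_n=\int_ke^{-n}$, $I=I_2$ and $P=\varepsilon I^2/4$. Then $gI=2v/\varepsilon$ and $g^2P=v^2/\varepsilon$.

### 2. One loop

The loop on ψ² gives $-gI/2$. The loop joining ψ to a c line gives

$$-4g\,\Pi\int_k\frac{s-e}{e(2e+s)}=-\frac32\,gI .$$

The total is $-2gI$. The momentum dependence is symmetric in $c_1,c_2$, so the pole is proportional to $O_1$ without use of (2.7). No counterterm $O_2$ has to be inserted at two loops.

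### 3. Two-loop diagrams with four legs

We omit the factor $g^2$. Brackets $\langle\cdot\rangle$ now denote integration over three lines with $k_1+k_2+k_3=0$. We put $e=e_1$, $b=e_2+e_3$ and $E=e+b$, and define

$$J=\Big\langle\frac1{e^2e_2e_3}\Big\rangle,\quad K_1=\Big\langle\frac1{e^2e_2E}\Big\rangle,\quad K_2=\Big\langle\frac1{e\,e_2E^2}\Big\rangle,$$

$$K_3=\Big\langle\frac1{e^2E^2}\Big\rangle,\quad K_4=\Big\langle\frac1{eE^3}\Big\rangle,\quad K_5=\Big\langle\frac1{E^4}\Big\rangle.$$

When both c lines are external, the diagrams are those of the static ψ² insertion:

$$I^2/4+J/2 .\tag{A1}$$

Two further diagrams factorize, with independent loop energies e and e′. Two successive loops on one c line give

$$4\,\Pi\iint\frac{s-e}{e\,e'(2e+s)(2e'+s)}=\frac34I^2+\frac14I_1I_3 .$$

One loop on each c line gives

$$2\,\Pi\iint\frac{e'-e}{e\,e'(2e+s)(2e'-s)}=\frac14I^2-\frac14I_1I_3 .$$

Their sum is

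$$I^2 .\tag{A2}$$

In the remaining diagrams, lines 2 and 3 form a bubble. Line 1 is split into parts e and e′ by a vertex with two external legs.

In the table, x is the operator, y and z are interaction vertices, and $R_{xy}$ runs from y to x. The numbers α and β are the values of $\Pi q^2$ where e and e′ meet the bubble.

| No. | Legs at x; y; z | Lines | Integrand Φ | α, β |
|---|---|---|---|---|
| 1 | $c_1;\,c_2;\,\psi\psi$ | $R_{xy}(e_2)\,C_{xy}(e_3)$, $xz(e)$, $zy(e')$ | $\dfrac{2(e_2-s)}{e_3}\dfrac{\chi(e)-\chi(e')}{e-e'}$ | ½, −½ |
| 2 | $c_1;\,\psi\psi;\,c_2$ | $R_{xy}(e)\,R_{yz}(e')\,C_{xz}^2$ | $\dfrac{s-e}{e_2e_3(e+b+s)(e'+b+s)}$ | ½, −½ |
| 3 | $\psi\psi;\,c_2;\,c_1$ | $R_{xy}(e)\,R_{xz}(e')\,C_{yz}^2$ | $\dfrac{e'-e}{2e_2e_3(e+e')}\Big[\dfrac1{e+b+s}+\dfrac1{e'+b-s}\Big]$ | −½, ½ |
| 4 | $\psi c_1;\,c_2;\,\psi$ | $R_{xy}(e)$, $xz(e')$, bubble $yz$ | $\dfrac{2(s-e)(e+e'+b+s)}{e'e_2e_3(e+e'+s)(e+b+s)}$ | −½, 0 |
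| 5 | $c_1;\,\psi c_2;\,\psi$ | $R_{xy}(e)$, $yz(e')$, bubble $xz$ | same as 4 | ½, 0 |
| 6 | $c_1;\,\psi;\,\psi c_2$ | $R_{xy}(e_2)\,C_{xy}(e_3)\,C_{xz}(e)\,R_{yz}(e')$ | $\dfrac{4(s-e_2)}{e\,e_3(e+b+s)(e+e'+s)}$ | ½, 0 |
| 7 | $\psi c_1;\,\psi;\,c_2$ | $R_{xy}(e)\,C_{xz}(e')\,R_{yz}(e_2)\,C_{yz}(e_3)$ | $\dfrac{4(s-e)}{e'e_3(e+e'+s)(e'+b+s)}$ | 0, −½ |
| 8 | $\psi;\,c_2;\,\psi c_1$ | $R_{xy}(e_2)\,C_{xy}(e_3)\,R_{xz}(e)\,C_{yz}(e')$ | $\dfrac{4(e-e_2)}{e'e_3(e+b)}\Big[\dfrac1{e+e'-s}+\dfrac1{e'+b+s}\Big]$ | 0, −½ |

In diagrams 1, 4 and 5 the vertex z belongs to the equation for ψ, and we have summed over the position of its response line.

For diagram 1 this sum is the first-order change of C in the static potential $g\psi^2/2$. That change is the potential times the divided difference of $\exp(-e|t|)/e$. The time integral then produces $\chi(e)=1/[e(e+b+s)]$.

For diagrams 4 and 5 the sum is the equilibrium three-point function T(t), with the leg e′ separated by a time t from the other two. It is even in t. For t > 0 it satisfies

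$$\dot T=-e'T-\frac{g\psi\exp(-bt)}{e_2e_3},\qquad T(0)=-\frac{g\psi}{e'e_2e_3}.$$

Its Laplace transform is $T(0)(\sigma+e'+b)/[(\sigma+e')(\sigma+b)]$, to be taken at $\sigma=e+s$.

To expand in momenta, give the lines e and e′ the momenta $k_1+q_a$ and $k_1-q_b$. Since $\Pi(q_a+q_b)^2=0$, averaging over directions gives

$$\Pi\Phi=X+Y+\frac2d(e-r)\,\partial_eY,\qquad X=\tfrac12\partial_s\Phi,\qquad Y=(\alpha\partial_e+\beta\partial_{e'})\Phi .\tag{A3}$$

Both X and Y are evaluated at $e'=e$ and s = 0, and $\partial_eY$ is taken at fixed $e_2,e_3$. The results are:

| No. | $e_3X$ | $e_3Y$ |
|---|---|---|
| 1 | $\frac1{e^2E}+\frac1{eE^2}+\frac{e_2}{e^2E^2}+\frac{2e_2}{eE^3}$ | 0 |
| 2 | $\frac1{e_2}\big(\frac1{2E^2}+\frac e{E^3}\big)$ | $-\frac1{2e_2E^2}$ |
| 3 | 0 | $\frac1{2e\,e_2E}$ |
| 4+5 | $\frac1{e_2}\big(\frac3{2e^2}+\frac3{2eE}+\frac1{E^2}\big)$ | 0 |
| 6 | $\frac1{e^2E}+\frac{e_2}{e^2E^2}+\frac{e_2}{2e^3E}$ | $\frac{3e_2}{2e^3E}+\frac{e_2}{e^2E^2}$ |
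| 7 | $\frac3{2e^2E}+\frac1{eE^2}$ | $-\frac3{2e^2E}-\frac1{eE^2}$ |
| 8 | $(e-e_2)\big(\frac1{2e^3E}-\frac2{eE^3}\big)$ | $(e-e_2)\big(\frac3{2e^3E}+\frac2{e^2E^2}+\frac2{eE^3}\big)$ |

From now on X and Y denote the sums over all eight diagrams. The identity $E=e_1+e_2+e_3$ and the permutation symmetry of the measure give

$$J=2K_1+3K_2,\qquad \Big\langle\frac1{e\,e_2e_3E}\Big\rangle=3K_2,\qquad \Big\langle\frac{e}{e_2e_3E^3}\Big\rangle=K_2-2K_4,$$

$$\Big\langle\frac{e_2}{e_3e^2E^2}\Big\rangle=K_1-K_2-K_3,\qquad \Big\langle\frac{e}{e_3E^4}\Big\rangle=\frac{K_4-K_5}2 .$$

Hence

$$\langle X\rangle=\tfrac92J+2K_2-2K_3-12K_4 .\tag{A4}$$

Modulo the exchange of lines 2 and 3,

$$Y=\frac1{e_3}\Big[\frac2{eE^2}+\frac2{E^3}-\frac{e_2}{e^2E^2}-\frac{2e_2}{eE^3}\Big],$$

so that

$$\langle Y\rangle=-K_1+K_2+K_3+6K_4,\qquad \langle e\,\partial_eY\rangle=2K_1-2K_3-12K_4 .\tag{A5}$$

### 4. Integrals

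The integrals $K_2,K_4,K_5$ have no subdivergences. With Schwinger parameters $y_i$, the momentum integrals give $(y_1y_2+y_2y_3+y_3y_1)^{-d/2}$, and the overall scale gives the pole P. Up to finite terms,

$$K_2=P\int_1^\infty\!\!\int_1^\infty\frac{dy\,dy'}{(yy'+y+y')^2}=LP,$$

$$K_4=\frac P2\int_1^\infty\frac{dy}{(1+2y)^2}=\frac P{12},\qquad K_5=\frac P{54}.$$

For J and $K_3$ we integrate the bubble first. At large $k_1$ it equals $I(e/r)^{-\varepsilon/2}$ times a constant. The constant is $1+\varepsilon$ for J, and $\frac14(3/4)^{-\varepsilon/2}$ for $K_3$. The remaining integral is

$$\int_ke^{-2}(e/r)^{-\varepsilon/2}=\tfrac12I\,[1-\varepsilon/2+O(\varepsilon^2)].$$

Therefore

$$J=\frac{I^2}2+P,\qquad K_3=\frac{I^2}8+\frac{L-1}4P,\qquad K_1=\frac{I^2}4+O(P).$$

Equation (A4) becomes

$$\langle X\rangle=2I^2+\big(4+\tfrac32L\big)P .\tag{A6}$$

From (A5),

$$\Big\langle Y+\frac2d\,e\,\partial_eY\Big\rangle=K_2+\frac\varepsilon d(K_1-K_3-6K_4)=\Big(L+\frac18\Big)P .$$

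The term proportional to r in (A3) converges overall. It still has a pole from the bubble, where $Y\to-1/(4e^2k_2^4)$. Using $rI_3=\varepsilon I/4$, this term is $-\frac14rI_3I=-P/4$. The Y terms thus total

$$\big(L-\tfrac18\big)P .\tag{A7}$$

Adding (A1), (A2), (A6) and (A7) gives

$$\tfrac72I^2+\big(\tfrac{35}8+\tfrac52L\big)P .\tag{A8}$$

### 5. The diagram with two legs

The sunset $R_{xy}C_{xy}^2$ and its mirror image give the part odd in s of $-2g\langle(s-e)/[e_2e_3(E+s)]\rangle$. To first order in the rates this is

$$-g(s_2-s_1)\langle\Psi\rangle,\qquad \Psi=\frac{E+e}{e_2e_3E^2}.$$

Route the external momentum k through line 1. The pole in the coefficient of $k^2$ is

$$\Big\langle\partial_e\Psi+\frac e2\,\partial_e^2\Psi\Big\rangle=-6\Big\langle\frac e{e_3E^4}\Big\rangle=-\frac7{36}P .$$

The diagram therefore generates $\frac7{36}gP\,O_3$. By (2.7), this is equivalent to $-\frac7{72}g^2P\,O_1$. Together with (A8) and the one-loop term,

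$$\mathcal A=1-2gI+g^2\Big[\frac72I^2+\Big(\frac{77}{18}+\frac52L\Big)P\Big],$$

which is Eq. (3.2).

### 6. Checks

The one-loop term fixes the leading poles to be those of $(1+\frac32gI)^{-4/3}$. Its second-order coefficient is $\frac72I^2$, as found in (A8).

As a second check, remove $c_1$ and replace the operator vertex by 1. The operator becomes $\psi^2c$, the variation of $\psi^3/3$, whose static two-loop vertex is $\frac34I^2+3J$. Without mirror factors, diagrams 1, 2 and 4–7 give $3K_1+\frac92K_2+J=\frac52J$. The two successive loops give $I^2/2$. Adding (A1) reproduces the static value, with all terms in ln(4/3) cancelled.
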